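\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{cleveref}

\title{Invariant Processes on Trees with Trivial Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ssust}{s_{\mathrm{sust}}}
\DeclareMathOperator{\Aut}{Aut}
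\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\maketitle

\begin{abstract}
Benjamini and Gurel-Gurevich asked what becomes of H\"aggstr\"om's theorem for invariant site percolation on the \(d\)-regular tree when the tail \(\sigma\)-algebra is trivial. We prove that the density which forces an infinite cluster drops from about \(1/2\) to \((1+o(1))\frac{\log d}{d}\), and that this is sharp. In particular, the Rahman--Vir\'ag bound on independent sets, proved for factors of i.i.d., holds for all tail-trivial processes, and so for all finitely dependent ones. The main step is an entropy inequality which holds for every invariant process, conditionally on its tail.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a site percolation \(A\) on the \(d\)-regular tree \(T_d\), \(d\ge3\), whose law is invariant under automorphisms, and let \(p\) be the probability that a given vertex is open. How large must \(p\) be to force an infinite open cluster? For bond percolation, H\"aggstr\"om \cite{H} showed that \(2/d\) is enough, whatever the dependence between the edges. For site percolation the threshold is \(\frac{d}{2(d-1)}\) \cite{H,BLPS}, which stays above \(1/2\) as \(d\) grows.

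A simple obstruction explains the difference. Choose one of the two bipartite classes of the tree by a fair coin, and open it. Then \(p=1/2\), no two open vertices are adjacent, and every ray has density exactly \(1/2\). This process is ergodic, but the coin can be read off from arbitrarily distant vertices. Benjamini and Gurel-Gurevich \cite[Question 8]{BG} therefore asked what can be said about site percolation when the tail \(\sigma\)-algebra is required to be trivial. In the context of their paper, the question has three parts:
\begin{enumerate}
\item Which densities force an infinite cluster? Does the threshold now tend to \(0\)?
\item How dense is the densest ray when \(d\) is large?
\item Is there always a ray of density at least \(p+\delta\), with \(\delta>0\) depending only on \(p\) and \(d\)?
\end{enumerate}

Gurel-Gurevich and Hen \cite{GH} recently proved that every non-constant ergodic edge process of finite variance has rays of exceptionally large mean, with a gap depending only on the marginal law. For vertex processes they identified the cases with no such rays, and showed that there is no uniform gap. They do not consider tail triviality.

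Sharp answers to the first question were known for two kinds of processes. For factors of i.i.d., Rahman and Vir\'ag \cite{RV} proved that independent sets have density at most \((1+o(1))\frac{\log d}{d}\), improving on \cite{Bol,GS}, and Rahman \cite{R} extended this to percolation with finite clusters. These proofs transfer the process to a random regular graph by running its local rule there. For the hard-core Markov chain, tail triviality is lost at a density of the same order \cite{BST}. That proof uses the recursion for Markov chains on trees. A general tail-trivial process comes with neither a local rule nor a recursion; see \cite{L} for the relation between tail triviality, finite dependence and factors of i.i.d. As far as we know, the only general tool available was a spectral bound on correlations, which gives densities of order \(1/\sqrt d\).

We answer the three questions for a class that contains all of these processes.

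\begin{definition}
Let \(\cC_d\) be the class of factors of tail-trivial invariant vertex processes on \(T_d\). For a site percolation \(A\), the \textbf{sustainable speed} of \cite{GH} is
\[
\ssust(A)=\sup_{\gamma}\ \liminf_{n\to\infty}\frac1n\sum_{i=0}^{n-1}A_{\gamma_i},
\]
where \(\gamma\) ranges over all rays. Let \(D_d(p)\) be the infimum of \(\ssust(A)\) over tail-trivial invariant site percolations with marginal \(p\).
\end{definition}

The class \(\cC_d\) includes the tail-trivial processes themselves, the finitely dependent processes, and the factors of i.i.d. Its members are ergodic, so \(\ssust(A)\) is a.s.\ constant. Our main result locates the threshold.

\begin{theorem}\label{thm:threshold}
For all large enough \(d\), every site percolation in \(\cC_d\) with marginal
\[
p\ge\frac{\log d+4(\log d)^{2/3}}{d}
\]
a.s.\ has an infinite cluster. Conversely, for every \(\eps>0\), all large enough \(d\) and every \(p\le(1-\eps)\frac{\log d}{d}\), there is a finitely dependent invariant site percolation with marginal \(p\) in which no two open vertices are adjacent.
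\end{theorem}

The converse is due to Lauer and Wormald \cite{LW}; the upper bound is the new part. It also settles two extremal problems.

\begin{corollary}\label{cor:colors}
As \(d\to\infty\):
\begin{enumerate}
\item The supremum of the densities of tail-trivial invariant independent sets in \(T_d\) is \((1+o(1))\frac{\log d}{d}\). The same is true for finitely dependent ones, with no restriction on the range of dependence.
\item The least number of colors in a tail-trivial invariant proper coloring of \(T_d\) is \((1+o(1))\frac{d}{\log d}\). In particular, every finitely dependent invariant proper coloring needs at least \((1-o(1))\frac{d}{\log d}\) colors.
\end{enumerate}
\end{corollary}

Next we turn to rays. Near the threshold, the optimal density jumps from \(1/2\) to \(1\).

\begin{theorem}\label{thm:step}
For every \(\eps>0\) and all large enough \(d\),
\[
D_d(p)=\begin{cases}
\frac12 & \text{if }\ \frac2d\le p\le(1-\eps)\frac{\log d}{d},\\[3pt]
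1 & \text{if }\ p\ge(1+\eps)\frac{\log d}{d}.
\end{cases}
\]
The same holds if the \(\liminf\) in \(\ssust\) is replaced by a \(\limsup\).
\end{theorem}

The uniform gap, which fails for ergodic site percolation, is restored in every degree.

\begin{theorem}\label{thm:gap}
Let \(d\ge3\), and let \(A\in\cC_d\) be a site percolation with marginal \(p\). Then a.s.
\[
\ssust(A)\ge p+\frac{p(1-p)}{1+2p}\left(1-\frac{2\sqrt{d-1}}{d}\right).
\]
\end{theorem}

Behind \Cref{thm:threshold} is the following inequality, which needs no assumption besides invariance.

\begin{theorem}\label{thm:entropy}
Let \(\omega\) be an invariant vertex process on \(T_d\) with tail \(\sigma\)-algebra \(\cT\), and let \(Y\) be a factor of \(\omega\) with finitely many values. Then for adjacent vertices \(u,v\),
\[
\frac d2H(Y_u,Y_v\mid\cT)\ge(d-1)H(Y_v\mid\cT).
\]
In particular, \(I(Y_u;Y_v)\le\frac2dH(Y_v)\) whenever \(Y\in\cC_d\).
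\end{theorem}

For factors of i.i.d.\ this is the edge--vertex inequality \cite{Bow,BS,RV}, which Cs\'oka, Harangi and Vir\'ag \cite{CHV} proved without finite graphs. For Markov chains it is closely related to the variational criterion for reconstruction of M\'ezard and Montanari \cite{MM}.

Our strategy has a loose parallel in \cite{GH}. There, a process is replaced by an average of independent copies, the branching of the tree gives a positivity statement for its variances, and an ``eager'' random walk turns this into an exceptional ray. We average \emph{dependent} copies, produced by resampling the process on finite sets for a time \(t\). As \(t\) grows, the averages move continuously from the process to its conditional law given the tail. Each infinitesimal change is a sum of local contributions, and the branching of the tree forces a certain entropy to increase. Entropy functionals that are monotone under Glauber dynamics go back to Holley \cite{Hol}, and were used by Shriver \cite{Sh} for nearest-neighbor Gibbs measures on trees. The chain of copies which gives the sharp constant is the device of Wein \cite{W}, who used it on random graphs.

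We do not determine the threshold for a fixed \(d\), or its second-order term. Nor do we show that tail-trivial processes are limits of factors of i.i.d.

\Cref{sec:prelim} fixes notation and collects standard facts. In \Cref{sec:semigroup} we construct the averages, and in \Cref{sec:entropy} we prove \Cref{thm:entropy}. \Cref{sec:clusters} contains the proofs of \Cref{thm:threshold} and \Cref{cor:colors}, and \Cref{sec:rays} those of Theorems \ref{thm:step} and \ref{thm:gap}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Processes and their tails}

Write \(V\) for the vertex set of \(T_d\), \(o\) for a fixed vertex, and \(B_r(w)\) for the closed ball of radius \(r\) around \(w\). An \textbf{invariant process} is a random element \(\omega\) of \(S^V\), with \(S\) a standard Borel space, whose law \(\mu\) is preserved by \(\Aut(T_d)\). Each automorphism \(\phi\) then acts unitarily on \(L^2(\mu)\) by \(U_\phi f=f\circ\phi^{-1}\). A family of functions \((f_v)_{v\in V}\) is \textbf{equivariant} if \(f_{\phi v}=U_\phi f_v\) for all \(\phi\) and \(v\). The process \((f_v(\omega))_{v}\) is then a \textbf{factor} of \(\omega\).

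For a finite set \(K\subseteq V\), let \(\cF_K\) be the \(\sigma\)-algebra generated by the coordinates \emph{outside} \(K\). The \textbf{tail} is \(\cT=\bigcap_K\cF_K\). By backward martingale convergence,
\begin{equation}\label{eq:backward}
\EE(f\mid\cF_{B_r(o)})\xrightarrow[r\to\infty]{L^2}\EE(f\mid\cT)\qquad\text{for all }f\in L^2(\mu).
\end{equation}
A process is \textbf{finitely dependent} if, for some \(m\), its restrictions to any two sets at distance greater than \(m\) are independent. Its tail is then independent of every finite set of coordinates, hence trivial.

We use two further properties of tail-trivial processes. First, they are ergodic. Indeed, an invariant event can be approximated by an event depending on finitely many coordinates, and these can be moved outside any given \(K\); so it agrees a.s.\ with a tail event. Second, a pair of independent tail-trivial processes is tail-trivial, as one sees by applying \eqref{eq:backward} to products of a function of each. Thus \(\cC_d\) is closed under \textbf{thinning}, that is, under closing each open vertex independently with a fixed probability.

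For a site percolation \(A\) with marginal \(p>0\), the \textbf{mean degree} of an open vertex is
\[
\Delta(A)=\frac dp\,\PP(A_u=A_v=1),\qquad u\sim v.
\]

\begin{theorem}[H\"aggstr\"om \cite{H}]\label{thm:haggstrom}
An invariant site percolation on \(T_d\) whose clusters are a.s.\ finite has \(\Delta(A)\le2\). An invariant bond percolation on \(T_d\) with marginal at least \(2/d\) has an infinite cluster with positive probability.
\end{theorem}

The first statement is the mass-transport principle, applied when each open vertex shares its degree equally among the vertices of its cluster.

\subsection{Entropy}

Logarithms are natural. For probability vectors \(\alpha,\beta\) on a finite set, \(H(\alpha)\) is the Shannon entropy and \(D(\alpha\|\beta)\) the relative entropy. For strictly positive vectors, let
\[
J(\alpha,\beta)=D(\alpha\|\beta)+D(\beta\|\alpha)=\sum_a\big(\alpha(a)-\beta(a)\big)\big(\log\alpha(a)-\log\beta(a)\big).
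\]
By the data processing inequality, \(J\) does not increase when both vectors are replaced by a marginal.

We also need the inequality \(D(\alpha\|\beta)\ge\alpha(g)-\log\beta(e^g)\). Taking \(g=-\lambda\one_B\), for a set \(B\) and \(\lambda>0\), and using \(-\log(1-x)\ge x\), we get
\begin{equation}\label{eq:DV}
D(\alpha\|\beta)\ge(1-e^{-\lambda})\beta(B)-\lambda\alpha(B).
\end{equation}

\subsection{Dirichlet forms}

The following is standard; see \cite[Sections 1.3 and 1.4]{FOT}.

\begin{theorem}\label{thm:forms}
Let \(\cE\) be a closed, nonnegative, symmetric bilinear form with dense domain \(\cD\subseteq L^2(\mu)\). There is a unique nonnegative self-adjoint operator \(L\), with domain contained in \(\cD\), such that \(\cE(f,g)=\langle Lf,g\rangle\) for all \(f\) in the domain of \(L\) and all \(g\in\cD\).

Suppose also that \(\psi\circ f\in\cD\) and \(\cE(\psi\circ f,\psi\circ f)\le\cE(f,f)\) for all \(f\in\cD\) and all \(1\)-Lipschitz \(\psi\) with \(\psi(0)=0\). Then \(P_t=e^{-tL}\) maps \([0,1]\)-valued functions to \([0,1]\)-valued functions.
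\end{theorem}

By the spectral theorem, \(t\mapsto P_tf\) is continuous in \(L^2\) on \([0,\infty)\). On \((0,\infty)\) it takes values in the domain of \(L\) and is continuously differentiable, with derivative \(-LP_tf\). As \(t\to\infty\), \(P_tf\) converges to the orthogonal projection of \(f\) on \(\ker L=\{f\in\cD:\cE(f,f)=0\}\).

\section{Averaging Dependent Copies}\label{sec:semigroup}

Fix an invariant process \(\omega\) with law \(\mu\). We have in mind the following dynamics: every ball of the tree is resampled from time to time, according to its conditional law given the outside. We would like to average a function over independent runs of this dynamics, all started from \(\omega\). These averages can be defined directly, without constructing the dynamics.

\subsection{The resampling semigroup}

Let \(\kappa_r=2^{-r}/|B_r(o)|\), and write \(\EE_{w,r}=\EE(\,\cdot\mid\cF_{B_r(w)})\). For each vertex \(w\), define a bounded nonnegative form on \(L^2(\mu)\) by
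\[
\cE_w(f,g)=\sum_{r\ge0}\kappa_r\,\EE\big[(f-\EE_{w,r}f)(g-\EE_{w,r}g)\big].
\]
Let \(\omega^{w,r}\) agree with \(\omega\) outside \(B_r(w)\), and be a conditionally independent copy of it inside. Then \(\omega^{w,r}\) has law \(\mu\), and
\begin{equation}\label{eq:resample}
\cE_w(f,g)=\frac12\sum_{r\ge0}\kappa_r\,\EE\Big[\big(f(\omega)-f(\omega^{w,r})\big)\big(g(\omega)-g(\omega^{w,r})\big)\Big].
\end{equation}
Finally, set
\[
\cD=\Big\{f\in L^2(\mu):\sum_{w\in V}\cE_w(f,f)<\infty\Big\},\qquad
\cE=\sum_{w\in V}\cE_w\quad\text{on }\cD .
\]

\begin{proposition}\label{prop:semigroup}
The form \(\cE\) satisfies the assumptions of \Cref{thm:forms}, and \(\cD\) is closed under composition with Lipschitz functions. The semigroup \(P_t\) has the following properties.
\begin{enumerate}
\item It preserves nonnegativity, constants and expectations.
\item It commutes with \(U_\phi\) for every \(\phi\in\Aut(T_d)\).
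\item For every \(f\in L^2(\mu)\), \(P_tf\to\EE(f\mid\cT)\) in \(L^2\) as \(t\to\infty\).
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that \(f\) depends only on the coordinates in a finite set \(K\). Then \(f=\EE_{w,r}f\) unless \(B_r(w)\) meets \(K\). For each \(r\) this happens for at most \(|K||B_r(o)|\) vertices \(w\), so \(\cE(f,f)\le2|K|\,\|f\|_2^2\). Hence \(\cD\) is dense.

The map \(f\mapsto\sum_w\cE_w(f,f)\in[0,\infty]\) is the supremum of its finite partial sums, which are continuous on \(L^2\). It is therefore lower semicontinuous, which means that \(\cE\) is closed. The statements about Lipschitz functions follow from \eqref{eq:resample}.

Constants have zero energy, so \(P_t1=1\). Together with self-adjointness and \Cref{thm:forms}, this proves the first property. By invariance of \(\mu\),
\begin{equation}\label{eq:covariance}
\cE_{\phi w}(U_\phi f,U_\phi g)=\cE_w(f,g).
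\end{equation}
Thus \(U_\phi\) preserves \(\cD\) and \(\cE\), and the second property follows from the uniqueness of \(L\).

For the third, \(\cE(f,f)=0\) if and only if \(f=\EE_{w,r}f\) for all \(w,r\). By \eqref{eq:backward}, this holds if and only if \(f=\EE(f\mid\cT)\).
\end{proof}

\subsection{A correlation bound}

Our first use of the semigroup is a variance computation, which is a model for the entropy computation in the next section. For factors of i.i.d., the bound is due to Backhausz, Szegedy and Vir\'ag \cite{BSV}.

\begin{proposition}\label{prop:correlation}
Suppose that \(\cT\) is trivial, and let \((f_v)\) be an equivariant family in \(L^2(\mu)\). Then for \(u\sim v\),
\[
|\Cov(f_u,f_v)|\le\frac{2\sqrt{d-1}}{d}\Var(f_v).
\]
\end{proposition}

\begin{proof}
Fix \(t>0\). The family \(g_v=P_tf_v\) is equivariant. The group \(\Aut(T_d)\) is transitive on ordered pairs of vertices at a given distance, so by \eqref{eq:covariance}, \(\cE_w(g_v,g_v)\) depends only on \(n=\dist(w,v)\). Call it \(a_n\). Then
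\[
\cE(g_v,g_v)=a_0+\sum_{n\ge1}d(d-1)^{n-1}a_n .
\]
Exactly \(2(d-1)^n\) vertices are at distance \(n\) from one of \(u,v\) and at distance \(n+1\) from the other. By the Cauchy--Schwarz inequality for each \(\cE_w\),
\begin{align*}
|\cE(g_u,g_v)|&\le\sum_{n\ge0}2(d-1)^n\sqrt{a_na_{n+1}}
\le\sum_{n\ge0}(d-1)^n\Big(\frac{a_n}{\sqrt{d-1}}+\sqrt{d-1}\,a_{n+1}\Big)\\
&=\frac{a_0}{\sqrt{d-1}}+2\sqrt{d-1}\sum_{n\ge1}(d-1)^{n-1}a_n
\le\frac{2\sqrt{d-1}}{d}\,\cE(g_v,g_v).
\end{align*}
Now \(\frac{d}{dt}\langle P_tf,P_tf'\rangle=-2\cE(P_tf,P_tf')\). Since the tail is trivial, \Cref{prop:semigroup} gives
\[
\Cov(f,f')=2\int_0^\infty\cE(P_tf,P_tf')\,dt ,
\]
and the claim follows by integration.
\end{proof}

\section{The Entropy Inequality}\label{sec:entropy}

Averaging the indicator functions of a process produces random probability vectors on the vertices and edges. We work with such objects in general.

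\begin{definition}
Let \(\Lambda\) be a finite set. A \textbf{local law} \(q\) with alphabet \(\Lambda\) assigns to each ordered pair of neighbors \((u,v)\) a probability vector \(q_{uv}\) on \(\Lambda^2\), measurable as a function of \(\omega\), such that:
\begin{itemize}
\item \(q_{uv}(a,b)=q_{vu}(b,a)\);
\item the marginal \(q_u(a)=\sum_bq_{uv}(a,b)\) is the same for all neighbors \(v\) of \(u\);
\item \(q_{\phi u,\phi v}(a,b)=U_\phi\,q_{uv}(a,b)\) for all \(\phi\in\Aut(T_d)\).
\end{itemize}
Its \textbf{Bethe entropy} is
\[
\cB(q)=\EE\Big[\frac d2H(q_{uv})-(d-1)H(q_u)\Big].
\]
\end{definition}

If \(q\) is a local law, then by \Cref{prop:semigroup} so is \(P_tq\), where the semigroup is applied to each entry. Since entropy is bounded and continuous, \(\cB\) is continuous under \(L^2\) convergence of the entries.

\begin{proposition}\label{prop:monotone}
For every local law \(q\), the function \(t\mapsto\cB(P_tq)\) is non-decreasing on \([0,\infty)\). Consequently,
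\[
\cB(q)\le\cB\big(\EE(q\mid\cT)\big).
\]
\end{proposition}

\begin{proof}
Mixing \(q\) with the uniform vector commutes with \(P_t\). By continuity, we may therefore assume that all entries of \(q\) are at least some \(\eps>0\). The same is then true for \(P_tq\).

Let \(f\) be one entry of \(q_u\) or \(q_{uv}\), and let \(t>0\). On \([\eps,1]\) the logarithm is Lipschitz, so \(\log P_tf\in\cD\), and the function \(-x\log x\) has a Lipschitz derivative. Hence
\[
\frac d{dt}\EE\big[-P_tf\log P_tf\big]=\big\langle LP_tf,\,1+\log P_tf\big\rangle=\sum_{w\in V}\cE_w(P_tf,\log P_tf).
\]
Write \(m=P_tq\), and sum over the entries. By \eqref{eq:resample},
\[
\frac d{dt}\EE H(m_u)=\sum_{w\in V}a(w,u),\qquad
\frac d{dt}\EE H(m_{uv})=\sum_{w\in V}b(w,uv),
\]
where both series converge, and
\begin{align*}
a(w,u)&=\frac12\sum_{r\ge0}\kappa_r\,\EE\,J\big(m_u(\omega),m_u(\omega^{w,r})\big),\\
b(w,uv)&=\frac12\sum_{r\ge0}\kappa_r\,\EE\,J\big(m_{uv}(\omega),m_{uv}(\omega^{w,r})\big).
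\end{align*}
The vectors \(m_u\) and \(m_v\) are marginals of \(m_{uv}\), so
\begin{equation}\label{eq:dpi}
b(w,uv)\ge\max\{a(w,u),a(w,v)\}\ge0.
\end{equation}

By \eqref{eq:covariance}, \(a(w,u)\) depends only on \(n=\dist(w,u)\); call it \(a_n\). If \(w\) is at distance \(n\) from the nearer endpoint of \(uv\), then \(b(w,uv)\ge a_n\) by \eqref{eq:dpi}, and there are \(2(d-1)^n\) such vertices. Therefore
\[
\frac d{dt}\cB(P_tq)\ge\frac d2\sum_{n\ge0}2(d-1)^na_n-(d-1)\Big(a_0+\sum_{n\ge1}d(d-1)^{n-1}a_n\Big)=a_0\ge0 .
\]
This proves monotonicity on \((0,\infty)\), and continuity extends it to \(t=0\). Letting \(t\to\infty\) gives the last assertion.
\end{proof}

\begin{proof}[Proof of \Cref{thm:entropy}]
Let \(q_{uv}\) be the point mass at \((Y_u,Y_v)\). This is a local law with \(\cB(q)=0\), and \(\EE(q_{uv}\mid\cT)\) is the conditional law of \((Y_u,Y_v)\) given \(\cT\). So the first inequality is \Cref{prop:monotone}. When \(\cT\) is trivial, substitute \(H(Y_u,Y_v)=2H(Y_v)-I(Y_u;Y_v)\) to get the second.
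\end{proof}

\begin{remark}
The same argument works on any unimodular transitive graph of degree \(d\). Let \(\iota\) be its edge Cheeger constant, and take
\[
\cB(q)=\EE\Big[\frac12\sum_{v\sim o}H(q_{ov})-\frac{d+\iota}{2}H(q_o)\Big].
\]
By the mass-transport principle, the derivative equals \(\sum_e b(o,e)-\frac{d+\iota}2\sum_va(o,v)\). This is nonnegative by \eqref{eq:dpi}, because every summable \(a\ge0\) satisfies
\[
\sum_{uv}\max\{a(u),a(v)\}=\frac d2\sum_va(v)+\frac12\sum_{uv}|a(u)-a(v)|\ge\frac{d+\iota}2\sum_va(v).
\]
Thus \(\frac1d\sum_{v\sim o}H(Y_o,Y_v\mid\cT)\ge(1+\frac{\iota}{d})H(Y_o\mid\cT)\). For factors of i.i.d., an inequality of this form is proved in \cite{CHV}.
\end{remark}

\section{Existence of Infinite Clusters}\label{sec:clusters}

\Cref{thm:entropy} already gives \Cref{thm:threshold} up to a factor of two. We show this first, since the sharp argument has the same shape.

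Let \(A\in\cC_d\) be a site percolation with marginal \(p\ge1/d\) and only finite clusters. Then \(\PP(A_u=A_v=1)\le2p/d\) by \Cref{thm:haggstrom}. Apply \eqref{eq:DV} to the law of \((A_u,A_v)\) and the product of its marginals, with \(B=\{(1,1)\}\):
\[
p(\log d+1)\ge H(A_v)\ge\frac d2I(A_u;A_v)\ge\frac12(1-e^{-\lambda})dp^2-\lambda p .
\]
Taking \(\lambda=\log\log d\) gives \(dp\le(2+o(1))\log d\).

To remove the factor of two, we apply the inequality to many copies of \(A\) at once. Each copy will contain only a small proportion of new vertices. These cost little entropy, yet they must avoid the neighbors of nearly all the vertices in that copy.

\subsection{A chain of copies}

\begin{lemma}\label{lem:chain}
Let \(A\in\cC_d\) be a site percolation with marginal \(p>0\). Let \(K\ge1\) be an integer and \(\eta\in(0,1)\), and suppose that \(Kp<1-\eta\). There are identically distributed random vectors \(Y=(Y_0,\dots,Y_K)\) and \(Y'=(Y'_0,\dots,Y'_K)\) in \(\{0,1\}^{K+1}\), on a common probability space, such that:
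\begin{enumerate}
\item each pair \((Y_k,Y'_k)\) has the law of \((A_u,A_v)\), where \(u\sim v\);
\item \(\PP(Y_k=1,\ Y_0=\dots=Y_{k-1}=0)=\eta p\) for \(1\le k\le K\);
\item \(\frac d2I(Y;Y')\le H(Y)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(A\) as a factor of a tail-trivial process \(\omega\), and let \(P_t\) be the semigroup of \(\omega\). We define local laws \(q^k\) with alphabet \(\{0,1\}^{k+1}\). Let \(q^0_{uv}\) be the point mass at \((A_u,A_v)\). Given \(q^{k-1}\) and a time \(t_k\ge0\), set
\[
q^k_{uv}\big((y,a),(y',a')\big)=\big(P_{t_k}q^{k-1}_{uv}(y,y')\big)\,\one\{A_u=a,\ A_v=a'\}.
\]
In words, we run the old copies for time \(t_k\) and append the present configuration. Let \((Y,Y')\) have the law \(\EE q^K_{uv}\). This law is symmetric, since some automorphism exchanges \(u\) and \(v\).

The semigroup preserves expectations, so the coordinates \(0,\dots,k\) of \((Y,Y')\) have the joint law \(\EE q^k_{uv}\). This gives the first property, whatever the times are.

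We choose the times successively. Let \(z=q^{k-1}_u(0,\dots,0)\). The probability in the second property equals \(\EE(A_uP_{t_k}z)\), a continuous function of \(t_k\). It vanishes at \(t_k=0\), because \(z=0\) when \(A_u=1\). As \(t_k\to\infty\), tail triviality shows that it tends to
\[
p\,\EE z=p\,\PP(Y_0=\dots=Y_{k-1}=0)\ge p(1-kp)>\eta p .
\]
Hence some \(t_k\) gives exactly \(\eta p\).

Finally, appending a coordinate which is determined by \(\omega\) does not change the entropy of any of the vectors. So by \Cref{prop:monotone},
\[
\cB(q^k)=\cB(P_{t_k}q^{k-1})\ge\cB(q^{k-1}).
\]
Since \(\cB(q^0)=0\), one more application of \Cref{prop:monotone} yields
\[
0\le\cB(q^K)\le\cB(\EE q^K)=H(Y)-\frac d2I(Y;Y').\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:degree}
Under the assumptions of \Cref{lem:chain}, for every \(\lambda>0\),
\[
(1-e^{-\lambda})(1-\eta)\,dp\le\Big(1+\frac1{K\eta}\Big)\Big(\log\frac1p+K+2\Big)+\frac{\lambda\,\Delta(A)}{2\eta}.
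\]
\end{proposition}

\begin{proof}
Take \(Y,Y'\) from \Cref{lem:chain}, and let \(\theta=\PP(Y\ne0)=(1+K\eta)p\). To describe \(Y\), first say whether it is zero, and if not, give its \(K+1\) bits. Thus
\begin{equation}\label{eq:upper}
H(Y)\le\theta\log\frac1\theta+\theta+\theta(K+1)\log2\le(1+K\eta)\,p\,\Big(\log\frac1p+K+2\Big).
\end{equation}

For \(1\le k\le K\), let \(N_k\) be the set of \(y\in\{0,1\}^{K+1}\) whose first \(1\) is in position \(k\). Let \(O_k\) be the set of those with \(y_k=1\) and an earlier \(1\). Then
\[
\PP(Y\in N_k)=\eta p,\qquad\PP(Y\in O_k)=(1-\eta)p .
\]
Define
\[
B=\bigcup_{k=1}^K\big((N_k\times O_k)\cup(O_k\times N_k)\big).
\]
These \(2K\) sets are disjoint: for a pair in one of them, the first \(1\)'s of the two vectors are in different positions, and the later one determines \(k\) and the side. So under the product of the marginals, \(B\) has probability \(2K\eta(1-\eta)p^2\).

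On the other hand, every \((y,y')\in B\) has \(y_k=y'_k=1\) for some \(1\le k\le K\). Hence \(\PP((Y,Y')\in B)\le Kp\,\Delta(A)/d\). By \eqref{eq:DV},
\begin{equation}\label{eq:lower}
\frac d2I(Y;Y')\ge(1-e^{-\lambda})K\eta(1-\eta)\,dp^2-\frac{\lambda Kp\,\Delta(A)}2 .
\end{equation}
Combine \eqref{eq:upper} and \eqref{eq:lower} with the third property in \Cref{lem:chain}, and divide by \(K\eta p\).
\end{proof}

\subsection{Proofs of \Cref{thm:threshold} and \Cref{cor:colors}}

\begin{proof}[Proof of \Cref{thm:threshold}]
Write \(\ell=\log d\). Suppose that \(A\in\cC_d\) has marginal at least \((\ell+4\ell^{2/3})/d\), and does not a.s.\ have an infinite cluster. By ergodicity, all its clusters are a.s.\ finite. After thinning, we may assume that \(dp=\ell+4\ell^{2/3}\). By \Cref{thm:haggstrom}, \(\Delta(A)\le2\).

Choose
\[
\eta=\ell^{-1/3},\qquad K=\lceil\ell^{2/3}\rceil,\qquad\lambda=\log\ell .
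\]
For large \(d\) we have \(Kp<1-\eta\) and \(\log(1/p)\le\ell\). The left side in \Cref{prop:degree} is
\[
(1-\ell^{-1})(1-\ell^{-1/3})(\ell+4\ell^{2/3})=\ell+3\ell^{2/3}-O(\ell^{1/3}),
\]
while the right side is at most
\[
(1+\ell^{-1/3})(\ell+\ell^{2/3}+3)+\ell^{1/3}\log\ell=\ell+2\ell^{2/3}+O(\ell^{1/3}\log\ell).
\]
This is impossible for large \(d\).

For the converse, the local algorithm of Lauer and Wormald \cite{LW} produces independent sets in \(T_d\) which are factors of i.i.d.\ with bounded radius, and whose densities come arbitrarily close to
\[
\frac12\Big(1-(d-1)^{-2/(d-2)}\Big)=(1+o(1))\frac{\log d}{d}.
\]
Such a factor is finitely dependent, and thinning it gives every smaller marginal.
\end{proof}

\begin{proof}[Proof of \Cref{cor:colors}]
The first part is immediate from \Cref{thm:threshold}. In a tail-trivial proper coloring with \(k\) colors, some color class is an independent set in \(\cC_d\) with density at least \(1/k\). Hence \(k\ge(1-o(1))d/\log d\). Conversely, for every \(\eps>0\) and large \(d\), the uniform Markov proper coloring with \(k\ge(1+\eps)d/\log d\) colors is non-reconstructible, that is, tail-trivial \cite{BVVW,Sly}.
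\end{proof}

\section{Existence of Exceptional Rays}\label{sec:rays}

\subsection{Proof of \Cref{thm:step}}

If \(p\ge(1+\eps)\frac{\log d}d\) and \(d\) is large, then \Cref{thm:threshold} provides an infinite cluster. This cluster contains a ray, so \(D_d(p)=1\).

If \(p\le(1-\eps)\frac{\log d}{d}\), the same theorem provides a tail-trivial independent set with marginal \(p\). Every ray has upper density at most \(1/2\) in it.

Finally, let \(A\) be any tail-trivial invariant site percolation with \(p\ge2/d\). Declare an edge open if at least one of its endpoints is open. This bond percolation has marginal at least \(2/d\), so by \Cref{thm:haggstrom} and ergodicity it a.s.\ contains a ray. No two consecutive vertices of that ray are closed, and hence \(\ssust(A)\ge1/2\). \qed

\subsection{An eager walk}

To prove \Cref{thm:gap} we use a non-backtracking version of the eager walk of \cite{GH}. Let \(A\) be an invariant site percolation, and give each edge the weight
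\[
c(x,y)=1+A_x+A_y .
\]
Let \(C(y)=\sum_{x\sim y}c(x,y)\). For distinct neighbors \(x,z\) of \(y\), define
\[
M_y(x,z)=\frac1{d-2}\Big(c(x,y)+c(y,z)-\frac{C(y)}{d-1}\Big).
\]
This is symmetric in \(x\) and \(z\), and
\begin{equation}\label{eq:rows}
\sum_{z\sim y,\ z\ne x}M_y(x,z)=c(x,y).
\end{equation}
It is also nonnegative. Indeed, the weights at \(y\) differ by a factor of at most two, so each of the other \(d-2\) weights is at most \(c(x,y)+c(y,z)\). Therefore \(C(y)\le(d-1)(c(x,y)+c(y,z))\).

Fix an edge \((x_0,x_1)\). Given \(A\) and \(x_0,\dots,x_n\), move to a neighbor \(z\ne x_{n-1}\) of \(x_n\) with probability \(M_{x_n}(x_{n-1},z)/c(x_{n-1},x_n)\). The trajectory is a ray. Let \(\PP_c\) be the joint law of \(A\) and the walk, biased by \(c(x_0,x_1)\).

\begin{lemma}\label{lem:stationary}
Under \(\PP_c\), the sequence \((A_{x_n})_{n\ge0}\) is stationary.
\end{lemma}

\begin{proof}
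For a path \(\gamma=(\gamma_0,\dots,\gamma_n)\) with \(n\ge1\), let
\[
\pi(\gamma)=c(\gamma_0,\gamma_1)\prod_{i=1}^{n-1}\frac{M_{\gamma_i}(\gamma_{i-1},\gamma_{i+1})}{c(\gamma_{i-1},\gamma_i)} .
\]
All paths of length \(n\) are equivalent under automorphisms. So for any one such path \(\gamma\), and any \(g:\{0,1\}^{n+1}\to\mathbb R\),
\[
\EE_c\,g(A_{x_0},\dots,A_{x_n})=\frac{(d-1)^{n-1}}{1+2p}\,\EE\big[\pi(\gamma)\,g(A_{\gamma_0},\dots,A_{\gamma_n})\big].
\]
Apply the same formula to paths of length \(n+1\), and average over the \(d-1\) paths \(\gamma'\) obtained by adding a vertex at the start of \(\gamma\):
\[
\EE_c\,g(A_{x_1},\dots,A_{x_{n+1}})=\frac{(d-1)^{n-1}}{1+2p}\,\EE\Big[\sum_{\gamma'}\pi(\gamma')\,g(A_{\gamma_0},\dots,A_{\gamma_n})\Big].
\]
By \eqref{eq:rows} and the symmetry of \(M\), \(\sum_{\gamma'}\pi(\gamma')=\pi(\gamma)\). Hence the two expectations agree.
\end{proof}

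\begin{proof}[Proof of \Cref{thm:gap}]
We may assume that \(0<p<1\). Let \(\rho\) be the correlation between \(A_{x_0}\) and \(A_{x_1}\) under the original law. Then
\[
\EE_c(A_{x_0})=\frac{2p+p^2+\rho\,p(1-p)}{1+2p}=p+\frac{p(1-p)}{1+2p}(1+\rho).
\]
By \Cref{lem:stationary} and Birkhoff's theorem, the averages of \(A\) along the walk converge \(\PP_c\)-a.s., and the limit has this expectation. With positive probability the limit is at least its expectation. The bias is bounded, so with positive probability under the original law,
\[
\ssust(A)\ge p+\frac{p(1-p)}{1+2p}(1+\rho).
\]
By ergodicity this holds a.s., and \(\rho\ge-2\sqrt{d-1}/d\) by \Cref{prop:correlation}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} \'A. Backhausz and B. Szegedy, On large-girth regular graphs and random processes on trees, \emph{Random Structures Algorithms} 53 (2018).

\bibitem{BSV} \'A. Backhausz, B. Szegedy and B. Vir\'ag, Ramanujan graphings and correlation decay in local algorithms, \emph{Random Structures Algorithms} 47 (2015).

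\bibitem{BG} I. Benjamini and O. Gurel-Gurevich, A density version for H\"aggstr\"om's theorem, arXiv:1702.04688.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Group-invariant percolation on graphs, \emph{Geom. Funct. Anal.} 9 (1999).

\bibitem{BST} N. Bhatnagar, A. Sly and P. Tetali, Decay of correlations for the hardcore model on the \(d\)-regular random graph, \emph{Electron. J. Probab.} 21 (2016).

\bibitem{BVVW} N. Bhatnagar, J. Vera, E. Vigoda and D. Weitz, Reconstruction for colorings on trees, \emph{SIAM J. Discrete Math.} 25 (2011).

\bibitem{Bol} B. Bollob\'as, The independence ratio of regular graphs, \emph{Proc. Amer. Math. Soc.} 83 (1981).

\bibitem{Bow} L. Bowen, The ergodic theory of free group actions: entropy and the \(f\)-invariant, \emph{Groups Geom. Dyn.} 4 (2010).

\bibitem{CHV} E. Cs\'oka, V. Harangi and B. Vir\'ag, Entropy and expansion, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).

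\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GS} D. Gamarnik and M. Sudan, Limits of local algorithms over sparse random graphs, \emph{Ann. Probab.} 45 (2017).

\bibitem{GH} O. Gurel-Gurevich and N. Hen, Exceptional rays of invariant processes on trees, arXiv preprint, November 2026.

\bibitem{H} O. H\"aggstr\"om, Infinite clusters in dependent automorphism invariant percolation on trees, \emph{Ann. Probab.} 25 (1997).

\bibitem{Hol} R. Holley, Free energy in a Markovian model of a lattice spin system, \emph{Comm. Math. Phys.} 23 (1971).

\bibitem{LW} J. Lauer and N. Wormald, Large independent sets in regular graphs of large girth, \emph{J. Combin. Theory Ser. B} 97 (2007).

\bibitem{L} R. Lyons, Factors of IID on trees, \emph{Combin. Probab. Comput.} 26 (2017).

\bibitem{MM} M. M\'ezard and A. Montanari, Reconstruction on trees and spin glass transition, \emph{J. Stat. Phys.} 124 (2006).

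\bibitem{R} M. Rahman, Factor of IID percolation on trees, \emph{SIAM J. Discrete Math.} 30 (2016).

\bibitem{RV} M. Rahman and B. Vir\'ag, Local algorithms for independent sets are half-optimal, \emph{Ann. Probab.} 45 (2017).

\bibitem{Sh} C. Shriver, Free energy, Gibbs measures, and Glauber dynamics for nearest-neighbor interactions, \emph{Comm. Math. Phys.} 398 (2023).

\bibitem{Sly} A. Sly, Reconstruction of random colourings, \emph{Comm. Math. Phys.} 288 (2009).

\bibitem{W} A. S. Wein, Optimal low-degree hardness of maximum independent set, \emph{Math. Stat. Learn.} 4 (2022).

\end{thebibliography}

\end{document}
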